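\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\title{Third unramified cohomology group of a complex cubic threefold over a function field in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

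\begin{abstract}
Colliot-Th\'el\`ene and Pirutka showed that a smooth cubic threefold has no unramified cohomology in degree three over the function field of a complex curve. We show that this fails over function fields of surfaces, even for a cubic defined over $\C$. For a very general complex cubic threefold $X$ and every $r\geq1$, there is a surface $S$ such that the defect of the integral Hodge conjecture in degree $4$ on $X\times S$ is $(\Z/2)^r$. When the intermediate Jacobian of $X$ has Picard number one, the conjecture holds in degree $4$ on all the products $X\times S$ if and only if $X$ is universally $CH_0$-trivial.

\medskip
\noindent\textbf{Keywords.} Unramified cohomology; cubic threefolds; integral Hodge conjecture; intermediate Jacobian; Nori's connectivity theorem.

\noindent\textbf{MSC.} 14C25; 14C30; 14D05; 14J30; 14K30.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

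\section{Introduction}

For a smooth projective complex variety $V$, let $Z^4(V)$ be the group of integral Hodge classes of degree $4$ modulo the classes of codimension $2$ cycles. When $CH_0(V)$ is supported on a surface, Colliot-Th\'el\`ene and Voisin \cite[Th\'eor\`eme 1.1]{CTV12} identify it with an unramified cohomology group:
\begin{equation}\label{CTV}
H^3_{nr}(\C(V)/\C,\Q/\Z(2))\simeq Z^4(V).
\end{equation}

Building on work of Voisin \cite{Vo13}, Colliot-Th\'el\`ene and Pirutka \cite{CTP18} proved that
\begin{equation}\label{vanishing}
H^3_{nr}(K(X)/K,\Q/\Z(2))=0
\end{equation}
for every smooth cubic threefold $X$ over a function field $K$ in one variable over $\C$. Hence $Z^4$ vanishes for every fourfold fibred in cubic threefolds over a curve.

One would like to know how far the transcendence degree of $K$ can be raised. The most favourable case is that of a cubic $X$ defined over $\C$. Let $(J,\theta)$ be its intermediate Jacobian. A \emph{universal cycle} is a codimension $2$ cycle on $X\times J$ whose Abel--Jacobi map is the identity of $J$. If there is one, then over any field $K\supset\C$ all unramified classes of degree $3$ come from $K$ \cite[\S5]{CT15}. Some nodal quartic double solids have no universal cycle \cite{Vo15}, and Voisin asked whether cubics always have one \cite{Vo22}. She showed that $X$ has one if the minimal class
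$$\gamma=\theta^4/4!\in H^8(J,\Z)$$
is algebraic \cite{Vo13}, and she obtained a partial converse in terms of K\"unneth projectors \cite{Vo22}. Engel, de Gaay Fortman and Schreieder \cite{EGFS25} have since proved that $\gamma$ is not algebraic when $X$ is very general.

The existence of a universal cycle is a question over the field $\C(J)$, which has transcendence degree $5$. We show that \eqref{vanishing} already breaks down in transcendence degree $2$. Thus the range of the theorem of \cite{CTP18} is optimal, even for constant families.

\begin{theo}\label{thmA}
Let $X\subset\PP^4_\C$ be a very general cubic threefold and let $r\geq1$. Fix a projective embedding of $J^r$. Let $S\subset J^r$ be a surface which is a very general complete intersection of hypersurfaces of sufficiently large degrees, and let $K=\C(S)$. Then
$$H^3_{nr}(K(X)/K,\Q/\Z(2))\simeq Z^4(X\times S)\simeq(\Z/2)^r.$$
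In particular, the integral Hodge conjecture fails for codimension $2$ cycles on $X\times S$.
\end{theo}

For any smooth cubic threefold and any surface these groups are finite and killed by $2$ (Lemma \ref{unram}), so every possible nonzero group occurs. Theorem \ref{thmA} comes from combining \cite{EGFS25} with the following criterion, whose proof does not use that paper.

\begin{theo}\label{thmB}
Let $X\subset\PP^4_\C$ be a smooth cubic threefold whose intermediate Jacobian has Picard number $\rho(J)=1$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $H^3_{nr}(K(X)/K,\Q/\Z(2))=0$ for every function field $K$ in two variables over $\C$;
\item[\rm(ii)] $Z^4(X\times S)=0$ for every smooth projective complex surface $S$;
\item[\rm(iii)] $X$ has a universal cycle;
\item[\rm(iv)] the class $\gamma$ is algebraic;
\item[\rm(v)] $X$ is universally $CH_0$-trivial;
\item[\rm(vi)] $H^3(K,\Q/\Z(2))\to H^3_{nr}(K(X)/K,\Q/\Z(2))$ is bijective for every field $K\supset\C$.
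\end{itemize}
\end{theo}

The implication to be proved is (ii) $\Rightarrow$ (iv). Let $z\in H^3(X,\Z)\otimes H^1(J,\Z)$ be the Hodge class that a universal cycle would represent. It becomes algebraic on $X\times C$ for every curve $C\to J$, by \cite{CTP18}. It also becomes algebraic on $X\times F$, where $F\subset J$ is the Fano surface of lines. We therefore need a property which separates $F$ from a well-chosen surface $S\to J$.

If $z$ is algebraic on $X\times S$, it is a component of the Chern character of a class in $K_0(X\times S)$. The property in question is the parity of the next component, which lies in $H^3(X)\otimes H^3(S)$. In Section \ref{sCycles} we show that a class in $K_0(X\times J)$ with the right parity produces a $1$-cycle of class $\gamma$. This imitates Mattuck's description of the subvarieties $W_d$ of a Jacobian as Chern classes \cite{Ma61}. It also uses the link between $\gamma$ and the integral Fourier transform found by Beckmann and de Gaay Fortman \cite{BdGF23}.

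In Section \ref{sNori} we control that component when $S$ is a very general complete intersection in a fixed variety. By Nori's connectivity theorem \cite{No93}, after composing with a correspondence to a curve, it extends to the ambient variety as a rational class. We prove that the extension is integral by letting $S$ acquire a triple point. For other uses of degenerations to constrain cycles on the product of a curve and a surface, see Benoist and Ottem \cite{BO20} and Alexandrou \cite{Al26}.

In Section \ref{sProofs} we apply this to surfaces in the blow-up of $J$ along $F$ and prove the two theorems.

\medskip
\noindent\textbf{Conventions.} Varieties are complex and connected unless another ground field is named. Betti homology and cohomology have coefficients in $\Z$ unless others are shown, and we omit their Tate twists. A class is \emph{algebraic} if it is the class of a cycle with integer coefficients. The sign $\equiv$ denotes congruence modulo $2$ between integral classes.

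\section{Codimension $2$ cycles on $X\times B$}\label{sCycles}

\subsection{The intermediate Jacobian}

Let $X$ be a smooth cubic threefold and put $H=H^3(X)=H_1(J)$. The cohomology of $X$ is torsion-free. Its odd part is $H$ and its even part is algebraic.

We use the following classical facts \cite{CG72}, \cite[Chapter 5]{Hu23}. The Abel--Jacobi map embeds $F$ in $J$, with class $\theta^3/3!$. The restriction $H^1(J)\to H^1(F)$ is an isomorphism, and so is the map $H\to H^1(F)$ defined by the universal line. If $C_\ell\subset F$ is the curve of lines meeting a given line $\ell$, then $\theta|_F=2C_\ell$ and $K_F=3C_\ell$ in $H^2(F,\Q)$. Hence, in $H^8(J)$,
\begin{equation}\label{classes}
\theta^4=24\gamma,\qquad \theta\cdot[F]=4\gamma,\qquad [C_\ell]=2\gamma,\qquad [K_F]=6\gamma.
\end{equation}

\begin{lem}\label{hodge}
Assume that $\rho(J)=1$.
\begin{itemize}
\item[\rm(a)] Every Hodge substructure of $H^3(J)$ with $h^{3,0}=0$ is contained in $\theta\cdot H^1(J)$.
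\item[\rm(b)] Every Hodge class in $H^8(J)$ is an integer multiple of $\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
Part (b) follows from hard Lefschetz, since $\gamma$ is indivisible.

Multiplication by $\theta$ is injective on $H^1(J,\Z/p)$ for every prime $p$, so $\theta\cdot H^1(J)$ is saturated in $H^3(J)$. For (a), it is therefore enough to show that every nonzero Hodge substructure of $H^3(J,\Q)_{\rm prim}$ has $h^{3,0}\ne0$.

Since $\rho(J)=1$, the variety $J$ is simple. As its dimension is odd, Albert's classification shows that $\End(J)\otimes\Q$ is $\Q$ or an imaginary quadratic field. By theorems of Tankeev and Ribet (see \cite{Ri83}, \cite[(2.7)]{MZ99}), the Hodge group of a simple abelian variety of prime dimension is the full centralizer of its endomorphisms in the symplectic group.

In the first case $H^3(J,\Q)_{\rm prim}$ is thus irreducible, and we are done. In the second, $H^1(J,\C)=V\oplus\overline V$ with $\overline V\simeq V^*$, and the complexified Hodge group is $GL(V)$. We may assume that $\dim V^{1,0}$ is $3$ or $4$, because the value $5$ would make $J$ isogenous to a power of an elliptic curve. Write $\bigwedge^2V\otimes\overline V=V'\oplus\theta V$. Then $H^3(J,\C)_{\rm prim}$ is the sum of $\bigwedge^3V$, $V'$ and their conjugates. These four representations are irreducible and pairwise non-isomorphic. So the complexification of a nonzero Hodge substructure contains $\bigwedge^3V$ or $V'$, and both have a nonzero $(3,0)$-part.
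\end{proof}

\subsection{Unramified cohomology}

Let $z\in H\otimes H^1(J)=\Hom(H_1(J),H)$ be the identity. For a smooth projective variety $B$ and a morphism $f:B\to J$, put
$$z_f=(1\times f)^*z\in H\otimes H^1(B)\subset H^4(X\times B).$$
The map $f\mapsto z_f$ identifies $\Hom(\Alb B,J)$ with the group of Hodge classes in $H\otimes H^1(B)$.

\begin{lem}\label{unram}
\begin{itemize}
\item[\rm(a)] If a class in $H^4(X\times B)$ is algebraic, so is its component in $H\otimes H^1(B)$.
\item[\rm(b)] Let $S$ be a smooth projective surface and $K=\C(S)$. Then
$$H^3_{nr}(K(X)/K,\Q/\Z(2))\simeq Z^4(X\times S)\simeq\Hom(\Alb S,J)/\{f\mid z_f\text{ is algebraic}\},$$
and this group is killed by $2$.
\end{itemize}
\end{lem}

\begin{proof}
We have
$$H^4(X\times B)=H^4(X)\oplus\big(H\otimes H^1(B)\big)\oplus\big(H^2(X)\otimes H^2(B)\big)\oplus H^4(B).$$
The first summand is algebraic. So are the Hodge classes of the third, by the Lefschetz theorem on $(1,1)$-classes. The last component of a class is its restriction to $\{x\}\times B$, and all of $H^4(B)$ is algebraic if $B$ is a surface. This gives (a) and the second isomorphism in (b).

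The group $CH_0(X\times S)$ is supported on $\{x\}\times S$. By \eqref{CTV}, the first isomorphism will follow if every $\xi\in H^3_{nr}(K(X)/K,\Q/\Z(2))$ is unramified over $\C$. By purity \cite{CT95}, we need only consider its residue along $X\times R$, for an integral curve $R\subset S$. Put $k=\C(R)$. The other divisors passing through a codimension $1$ point of $X_k$ dominate $S$, and $\xi$ has no residue along them. The Gersten complex therefore shows that the residue along $X\times R$ lies in $\Br(X_k)$. This group equals $\Br(k)$, which is zero.

Finally, there is a rational map $\PP^3\dashrightarrow X$ of degree $2$. The class $\xi$ pulls back to an element of $H^3_{nr}(K(\PP^3)/K,\Q/\Z(2))=H^3(K,\Q/\Z(2))=0$. Corestriction gives $2\xi=0$.
\end{proof}

\subsection{Chern characters and the minimal class}

For $u\in K_0(X\times B)$ and $j\geq0$, let
$$e_j(u)\in H^*(X,\Q)\otimes H^j(B,\Q)$$
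be the component of $\ch(u)$ of degree $j$ on $B$. For odd $j$ it lies in $H\otimes H^j(B,\Q)$. If $Z\subset X\times B$ is a subvariety of codimension $2$, then $e_1(\cO_Z)$ is the component of $[Z]$ in $H\otimes H^1(B)$.

\begin{lem}\label{chern}
Let $A$ be an abelian variety and $v\in K_0(A)$. Then $\ch(v)$ is integral. If $\ch_2(v)=0$ and $c_1(v)\equiv x$, then $c_k(v)\equiv x^k/k!$ for all $k$.
\end{lem}

\begin{proof}
The space $A$ is a product of circles, so integrality follows from the K\"unneth formula in topological $K$-theory. An element $y$ of $\bigoplus_{i>0}H^{2i}(A)$ is a sum of commuting elements of square zero. Hence all the classes $y^k/k!$ are integral, and $\exp(2y)\equiv1$. Now use Newton's formula
$$c(v)=\exp\Big(\sum_{k\geq1}(-1)^{k-1}(k-1)!\,\ch_k(v)\Big),$$
in which $(k-1)!$ is even for $k\geq3$.
\end{proof}

\begin{prop}\label{criterion}
Assume that $\rho(J)=1$. Suppose that there is $u\in K_0(X\times J)$ such that $e_9(u)$ is integral and $e_9(u)\equiv z\cdot\gamma$. Then $\gamma$ is algebraic.
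\end{prop}

\begin{proof}
Let $\mathcal P$ be the Poincar\'e bundle on $J\times J$. Put $P=c_1(\mathcal P)$ and $\theta_i=p_i^*\theta$. The Fourier transform $\cF(x)=p_{2*}(e^P\cdot p_1^*x)$ maps $H^k(J)$ isomorphically onto $H^{10-k}(J)$. Up to sign, it is Poincar\'e duality followed by the identification of homology with cohomology given by $\theta$ \cite[Proposition 1]{Be83}. In a symplectic basis one finds
$$\cF(\theta)\equiv\gamma,\qquad \cF(x\gamma)\equiv x\quad\text{for }x\in H^1(J).$$

Using the projections of $X\times J\times J$, put $u'=p_{13*}(p_{12}^*u\otimes p_{23}^*\mathcal P)$. By Grothendieck--Riemann--Roch, $\ch(u')=(1\otimes\cF)\ch(u)$. Hence $e_1(u')$ is integral and $e_1(u')\equiv z$. After subtracting the pull-back of $u'|_{X\times\{0\}}$, we may also assume that $e_0(u')=0$.

Now put
$$v=p_{23*}(p_{12}^*u'\otimes p_{13}^*u')\in K_0(J\times J).$$
The component of $\ch(v)$ in $H^i(J)\otimes H^j(J)$ is the integral Hodge class
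$$v_{ij}=p_{23*}\big(p_{12}^*e_i(u')\cdot p_{13}^*e_j(u')\cdot\td(X)\big).$$
It vanishes if $i=0$ or $j=0$. Since $\theta$ is given by the intersection form on $H$, we have $p_{23*}(p_{12}^*z\cdot p_{13}^*z)=\pm P$. Therefore $c_1(v)=v_{11}\equiv P$.

Consider $\ch_2(v)=v_{13}+v_{22}+v_{31}$. By Lemma \ref{hodge}(a), the class $v_{13}$ is the product of $\theta_2$ with an integral Hodge class in $H^1(J)\otimes H^1(J)$. The same holds for $v_{31}$ with $\theta_1$. Since $\rho(J)=1$, we have $e_2(u')\in H^*(X,\Q)\otimes\theta$. So $v_{22}$ is a rational multiple of the indivisible class $\theta_1\theta_2$, hence an integer multiple. Altogether, $\ch_2(v)=\sum c_1(L_k)c_1(L'_k)$ for some line bundles $L_k$, $L'_k$. Subtracting $\sum(L_k-1)(L'_k-1)$ from $v$, we obtain $\ch_2(v)=0$ without changing $c_1(v)$.

Lemma \ref{chern} now gives $c_8(v)\equiv P^8/8!$, and so
$$p_{2*}(c_8(v)\cdot\theta_1)\equiv\cF(\theta)\equiv\gamma.$$
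The class on the left is algebraic. By Lemma \ref{hodge}(b) it is an odd multiple of $\gamma$. Since $2\gamma$ is algebraic by \eqref{classes}, so is $\gamma$.
\end{proof}

\section{Cycles on a family of complete intersection surfaces}\label{sNori}

We use the Lefschetz theorem in its quasi-projective form \cite[Part II, 1.2 and 5.1]{GM88}:
\begin{itemize}
\item[(L)] if $V$ is a smooth locally closed subvariety of a projective space and $V'$ is a general linear section of dimension $m\geq1$, then the pair $(V,V')$ is $m$-connected.
\end{itemize}

\subsection{Surfaces acquiring a triple point}\label{sTriple}

Let $Y\subset\PP^N$ be a smooth projective threefold, and let $\Lambda$ be the vector space of forms of degree $d\geq4$ on $\PP^N$. For $t\in\Lambda$, let $S_t\subset Y$ be the zero scheme of $t$. Let $U\subset\Lambda$ be the open set where $S_t$ is a smooth surface. The groups $H_3(Y,S_t)$ form a local system on $U$.

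Fix $p\in Y$ and consider the forms whose restriction to $Y$ vanishes to order at least $3$ at $p$. They embed $Y\smallsetminus p$ in a projective space, and their leading terms give all cubic forms on $T_pY$. Let $t_0$ be a general such form and put $S_0=S_{t_0}$. Then $S_0$ is smooth outside $p$, and its tangent cone at $p$ is the cone over a general plane cubic $D$. By (L), the pair $(Y\smallsetminus p,S_0\smallsetminus p)$ is $2$-connected, so
\begin{equation}\label{H2}
H_2(Y,S_0\smallsetminus p)=0.
\end{equation}

Embed the blow-up of $\Lambda$ at $t_0$ in a projective space, and let $\Gamma$ be a general linear section of dimension $1$. By (L), the map $\pi_1(\Gamma^\circ)\to\pi_1(U)$ is surjective for every dense Zariski open $\Gamma^\circ\subset\Gamma\cap U$. Let $0\in\Gamma$ be a point of the exceptional divisor. The derivative of $\Gamma\to\Lambda$ at $0$ is a form which does not vanish at $p$. So, if $t$ is a local coordinate on $\Gamma$ at $0$, the family of surfaces over $\Gamma$ is given near $(p,0)$ by an equation
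$$h(x_1,x_2,x_3)=t,\qquad h=h_3+h_4+\cdots,$$
where $h_3=0$ defines $D$.

Choose a closed Milnor ball $\BB\subset Y$ for $h$, then a small disc $\Delta\subset\Gamma$ around $0$, and a point $b\ne0$ of $\Delta$. The Milnor fibre $\Phi=S_b\cap\BB$ has the homotopy type of a wedge of $2$-spheres. Its boundary is isotopic to the link $S_0\cap\partial\BB$, which is a circle bundle of degree $-3$ over $D$.

\begin{lem}\label{orbit}
There is a class $\tau\in H_3(\BB,\Phi)$ whose boundary $\delta$ comes from $H_2(\partial\Phi)$, and whose image in $H_3(Y,S_b)$ generates this group as a $\pi_1(U,b)$-module.
\end{lem}

\begin{proof}
We have $H_2(\partial\Phi)\simeq H^1(\partial\Phi)\simeq\Z^2$ and an exact sequence
$$0\to H_2(\partial\Phi)\to H_2(\Phi)\to H_2(\Phi,\partial\Phi)=\Hom(H_2(\Phi),\Z).$$
So $H_2(\partial\Phi)$ contains a class $\delta$ which is indivisible in $H_2(\Phi)$. Let $\tau$ be the corresponding element of $H_3(\BB,\Phi)\simeq H_2(\Phi)$.

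Let $S_b^-$ be the complement in $S_b$ of the interior of $\BB$. It is isotopic in $Y$ to a deformation retract of $S_0\smallsetminus p$, so $H_2(Y,S_b^-)=0$ by \eqref{H2}. Hence the map
$$H_3(Y,S_b)\to H_2(S_b,S_b^-)=H_2(\Phi,\partial\Phi)$$
is surjective. In particular there is $x\in H_3(Y,S_b)$ with $\langle\partial x,\delta\rangle=1$.

Take a Lefschetz pencil through $S_b$, with thimbles $\tau_i\in H_3(Y,S_b)$, vanishing cycles $\delta_i=\partial\tau_i$ and local monodromies $T_i$. The $\tau_i$ generate $H_3(Y,S_b)$ \cite[\S\S3 and 5]{La81}. They are conjugate up to sign under $\pi_1(U,b)$, and
$$T_i(y)=y\pm\langle\partial y,\delta_i\rangle\,\tau_i\qquad\text{for }y\in H_3(Y,S_b).$$
The last two facts are usually stated for vanishing cycles \cite[\S\S6 and 7]{La81}, and they hold for thimbles for the same reasons. Indeed, $\tau_i$ is the transport of a generator of $H_3(\BB_i,\Phi_i)\simeq H_2(\Phi_i)\simeq\Z$, where $\BB_i$ and $\Phi_i$ are the Milnor ball and fibre of a node. Conjugacy then follows from the connectedness of the set of one-nodal surfaces. The variation $T_i(y)-y$ comes from $H_3(\BB_i,\Phi_i)$, where it is determined by its boundary.

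Writing $x$ in terms of the $\tau_i$, we see that the integers $\langle\delta,\delta_i\rangle$ have greatest common divisor $1$. The submodule generated by $\tau$ contains $\langle\delta,\delta_i\rangle\tau_i$ for all $i$. By conjugacy it contains $\langle\delta,\delta_i\rangle\tau_j$ for all $i$ and $j$, hence every $\tau_j$.
\end{proof}

The advantage of $\delta$ over the vanishing cycle of a node is that it still bounds in a smooth model after a ramified base change. This allows us to lift $3$-cycles to covers of arbitrary degree.

Let $\Gamma'$ be a smooth projective curve, finite over the smooth compactification of $\Gamma$, whose ramification indices above $0$ are all divisible by $3$. Let $\Gamma^\circ\subset\Gamma\cap U$ be a dense Zariski open set with preimage $\Gamma'^\circ$ \'etale over it. We shrink $\Delta$, and move $b$, so that $\Delta\smallsetminus0\subset\Gamma^\circ$. Let $W^\circ\subset Y\times\Gamma'^\circ$ be the family of surfaces over $\Gamma'^\circ$.

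\begin{lem}\label{lift}
There are a smooth projective compactification $W$ of $W^\circ$, mapping to $Y\times\Gamma'$, whose boundary is a union of smooth surfaces $W_i$, and a subset $O\subset W$, open for the classical topology, with the following properties.
\begin{itemize}
\item[\rm(a)] For each $i$, either $W_i\cap O$ is empty, or it contains a curve $D_i\simeq D$ such that the restriction $H^1(W_i\cap O,\Q)\to H^1(D_i,\Q)$ is injective.
\item[\rm(b)] For each $\sigma\in H_3(Y)$, the class $\sigma\times[\mathrm{pt}]\in H_3(Y\times\Gamma')$ comes from $H_3(O)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $q\in\Gamma'$ lie above $0$, with ramification index $3k$. Along the fibre over $q$, the closure of $W^\circ$ in $Y\times\Gamma'$ has a single singular point, with equation $h(x)=s^{3k}$. Blow it up. The strict transform $\widetilde S_0$ of the fibre is smooth, with exceptional curve $D$. If $k=1$, the exceptional divisor is the smooth cubic surface $h_3=s^3$ and the singularity is resolved. If $k>1$, the exceptional divisor is the projective cone over $D$. The threefold is then singular only at its vertex, where it has equation
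$$h_3(x)+sh_4(x)+\cdots=s^{3(k-1)}.$$
So $k$ successive blow-ups resolve the singularity. The fibre over $q$ becomes a chain consisting of $\widetilde S_0$, then $k-1$ ruled surfaces over $D$, then a smooth cubic surface. Consecutive components meet along copies of $D$, which are sections of the ruled surfaces. Over the other points of $\Gamma'\smallsetminus\Gamma'^\circ$ we take any resolution with smooth boundary components. This defines $W$.

Let $\Delta_q$ be the component of the preimage of $\Delta$ which contains $q$. Let $\BB^+$ be an open Milnor ball slightly larger than $\BB$, and let $N_q\subset W$ be the preimage of $\BB^+\times\Delta_q$. Put $O=W^\circ\cup\bigcup_qN_q$. A nonempty set $W_i\cap O$ is one of the ruled surfaces, one of the cubic surfaces, or one of the sets $\widetilde S_0\cap N_q$, which retract by deformation onto $D$. This proves (a).

Let $b_1\in\Delta_q$ lie above $b$, and view $\delta$ in the fibre over $b_1$. The manifold $\partial\Phi$ is isotopic in $N_q$ to the link $S_0\cap\partial\BB\subset\widetilde S_0\cap N_q$. This link is a circle bundle of nonzero degree over $D$, so its $H_2$ maps to zero in $H_2(\widetilde S_0\cap N_q)=H_2(D)$. Hence $\delta$ bounds a $3$-chain in $N_q$. The projection of this chain to $Y$ lies in the ball $\BB^+$, so it represents $\tau$.

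Fix $b'\in\Gamma'$ above $b$. Let $g$ be a loop in $\Gamma^\circ$ based at $b$. Its lift ending at $b'$ starts at a point $b_1$ as above, for some $q$. To the chain just constructed, add the chain swept out by $\delta$ along the lifted path. We get a $3$-chain $c_g$ in $O$, with boundary in the fibre $S_b\times\{b'\}$, whose projection to $Y$ represents the monodromy transform $g\tau$. The projection of $c_g$ to $\Gamma'$ factors through a disc with an interval attached. So it contracts to $b'$, relative to the boundary of $c_g$. The image of $c_g$ in $H_3(Y\times\Gamma',S_b\times\{b'\})$ is therefore $g\tau\times[b']$.

Let $\sigma\in H_3(Y)$. By Lemma \ref{orbit} and the surjectivity of $\pi_1(\Gamma^\circ)\to\pi_1(U)$, its image in $H_3(Y,S_b)$ is a finite sum $\sum n_g\,g\tau$. Adding a suitable $3$-chain of $S_b\times\{b'\}$ to $\sum n_gc_g$, we obtain a cycle in $O$ whose image is homologous to $\sigma\times[b']$. This proves (b).
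\end{proof}

\subsection{Integrality of Nori's extension}

\begin{prop}\label{integral}
Let $M\subset\PP^N$ be a smooth projective variety of dimension $n\geq3$ and let $C$ be a smooth projective curve. Let $d$ be sufficiently large, and let $S\subset M$ be the intersection of $M$ with $n-2$ very general hypersurfaces of degree $d$. Then, for every $Z\in CH^2(C\times S)$, the component of $[Z]$ in $H^1(C)\otimes H^3(S,\Q)$ is the restriction of an \emph{integral} Hodge class $\alpha\in H^1(C)\otimes H^3(M)$.
\end{prop}

\begin{proof}
Let $T\subset\Lambda^{n-2}$ be the open set of tuples which cut out a smooth surface in $M$, and let $\cS\subset M\times T$ be the universal surface. Nori's theorem \cite[Theorem 4]{No93} says that, for large $d$ and every smooth morphism $T'\to T$, one has $H^k(M\times T',\cS_{T'};\Q)=0$ for $k\leq4$. In particular the restriction
\begin{equation}\label{nori}
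H^3(M\times T',\Q)\to H^3(\cS_{T'},\Q)
\end{equation}
is an isomorphism of mixed Hodge structures.

The relative Hilbert scheme of $C\times\cS\to T$ has countably many components, and $S$ is very general. So there are a connected \'etale $T'\to T$ and a cycle $\mathcal Z\in CH^2(C\times\cS_{T'})$ which restricts to $Z$ at some point of $T'$ above the parameter of $S$. By \eqref{nori}, the component of $[\mathcal Z]$ in $H^1(C)\otimes H^3(\cS_{T'},\Q)$ extends to a class
$$\widetilde\alpha\in H^1(C)\otimes H^3(M\times T',\Q)$$
which is of weight $4$ and lies in $F^2$. Its restriction $\alpha\in H^1(C)\otimes H^3(M,\Q)$ to a point of $T'$ does not depend on the point. It is a Hodge class, and it extends the given component of $[Z]$. It remains to show that
\begin{equation}\label{goal}
\langle\alpha,\sigma\rangle\in H^1(C,\Z)\qquad\text{for all }\sigma\in H_3(M).
\end{equation}

Let $T^\circ\subset T$ be a dense open set over which $T'$ is finite. Fix the first $n-3$ equations in general position. They define a smooth threefold $Y\subset M$, and the corresponding copy of $\Lambda$ meets $T^\circ$. Since $H_3(Y)\to H_3(M)$ is surjective, it suffices to prove \eqref{goal} for $\sigma\in H_3(Y)$.

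Apply the construction of \S\ref{sTriple} to $Y$. Take $t_0$ very general, so that $D$ is not an isogeny factor of the Jacobian of $C$, and take $\Gamma$ meeting $T^\circ$. We can then choose $\Gamma'$ and $\Gamma^\circ$ so that the map $\Gamma'^\circ\to T$ lifts to $T'$. Let $W$ and $O$ be given by Lemma \ref{lift}.

Pull $\mathcal Z$ back to $C\times W^\circ$ and extend it to a cycle on $C\times W$. Let $\zeta\in H^1(C)\otimes H^3(W)$ be the K\"unneth component of its integral class. On the other hand, the pull-back of $\widetilde\alpha$ to $C\times Y\times\Gamma'^\circ$ is of lowest weight and lies in $F^2$. By \cite[3.2.17]{De} and the semisimplicity of polarizable Hodge structures, it extends to a Hodge class $\overline\alpha\in H^1(C)\otimes H^3(Y\times\Gamma',\Q)$. The restriction of $\overline\alpha$ to a point of $\Gamma'$ is $\alpha|_Y$.

The rational Hodge class $\zeta-\overline\alpha|_W$ vanishes on $W^\circ$. By \cite[8.2.8]{De} and semisimplicity, it is a sum of Gysin images of Hodge classes
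$$\eta_i\in H^1(C)\otimes H^1(W_i,\Q).$$
By the choice of $D$, there is no nonzero Hodge class in $H^1(C)\otimes H^1(D,\Q)$. Lemma \ref{lift}(a) thus shows that each $\eta_i$ vanishes on $W_i\cap O$. Gysin maps commute with restriction to open sets, so $\zeta$ and $\overline\alpha$ have the same image in $H^1(C)\otimes H^3(O,\Q)$.

Let $\sigma\in H_3(Y)$, and let $\sigma'\in H_3(O)$ be a lift of $\sigma\times[\mathrm{pt}]$, given by Lemma \ref{lift}(b). Then
$$\langle\alpha,\sigma\rangle=\langle\overline\alpha,\sigma\times[\mathrm{pt}]\rangle=\langle\zeta,\sigma'\rangle,$$
and the last term is integral.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sProofs}

Let $\pi:M\to J$ be the blow-up of $J$ along $F$, with exceptional divisor $E$. We omit $\pi^*$ from the notation. Embed $M$ by a very ample line bundle of class $L=a\theta-E$, with $a\in\Z$.

\begin{prop}\label{test}
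Assume that $\rho(J)=1$. Let $d$ be a sufficiently large odd integer, let $S\subset M$ be the intersection of three very general hypersurfaces of degree $d$, and let $f=\pi|_S$. If $z_f$ is algebraic on $X\times S$, then $\gamma$ is algebraic.
\end{prop}

\begin{proof}
We first compute some curve classes. The surface $F$ has codimension $3$ in $J$, and its normal bundle has first Chern class $K_F$. By \cite[Corollary 4.2.2]{Fu98},
$$\pi_*E=\pi_*E^2=0,\qquad\pi_*E^3=[F],\qquad\pi_*E^4=[K_F].$$
Together with \eqref{classes}, this gives
\begin{equation}\label{push}
\pi_*(\theta L^3)=(24a^3-4)\gamma,\quad \pi_*(EL^3)=(12a-6)\gamma,\quad \pi_*(L^4)=(24a^4-16a+6)\gamma.
\end{equation}
We have $[S]=d^3L^3$ and $K_S=(2E+3dL)|_S$. Since $d$ is odd,
\begin{equation}\label{odd}
\tfrac12f_*K_S=d^3\big(12a-6+3d(12a^4-8a+3)\big)\gamma\equiv\gamma.
\end{equation}

By assumption there is $u\in K_0(X\times S)$ with $e_1(u)=z_f$. Grothendieck--Riemann--Roch gives
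\begin{equation}\label{grr}
e_9\big((1\times f)_*u\big)=f_*e_3(u)-z\cdot\tfrac12f_*K_S.
\end{equation}
In view of \eqref{odd} and Proposition \ref{criterion}, it suffices to prove that
\begin{equation}\label{even}
f_*e_3(u)\in2\,\big(H\otimes H^9(J)\big).
\end{equation}

Let $C\subset F$ be a smooth ample curve, chosen before $S$. By the Lefschetz theorem, the map $\iota:H\simeq H^1(F)\to H^1(C)$ is a split injection of abelian groups. Let $w\in K_0(X\times C)$ be the structure sheaf of the universal line over $C$. Using the projections of $X\times C\times S$, put
$$v=p_{23*}(p_{12}^*w\otimes p_{13}^*u)\in K_0(C\times S).$$
By Grothendieck--Riemann--Roch, the component of $\ch_2(v)$ in $H^1(C)\otimes H^3(S,\Q)$ is
$$p_{23*}\big(p_{12}^*e_1(w)\cdot p_{13}^*e_3(u)\big)=\pm(\iota\otimes1)e_3(u).$$
Let $c_1(v)=\lambda_{20}+\lambda_{11}+\lambda_{02}$ be the K\"unneth decomposition. Each term is an integral Hodge class of degree $2$, hence a divisor class. The class $\ch_2(v)=\frac12c_1(v)^2-c_2(v)$ has the same component in $H^1(C)\otimes H^3(S,\Q)$ as the algebraic class $\lambda_{11}\lambda_{02}-c_2(v)$. So Proposition \ref{integral} provides an integral Hodge class $\alpha\in H^1(C)\otimes H^3(M)$ with
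$$(\iota\otimes1)e_3(u)=\alpha|_S.$$

Since $H^1(F)=H^1(J)$, we have a decomposition of integral Hodge structures
$$H^3(M)=H^3(J)\oplus E\cdot H^1(J).$$
By Lemma \ref{hodge}(a), we can therefore write $\alpha=\alpha_1\theta+\alpha_2E$ with $\alpha_1,\alpha_2\in H^1(C)\otimes H^1(J)$. Then
$$(\iota\otimes1)f_*e_3(u)=d^3\big(\alpha_1\cdot\pi_*(\theta L^3)+\alpha_2\cdot\pi_*(EL^3)\big).$$
By \eqref{push}, this lies in $2\big(H^1(C)\otimes H^9(J)\big)$. Applying a retraction of $\iota$ gives \eqref{even}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Lemma \ref{unram} shows that (i) and (ii) are equivalent and follow from (iii). Proposition \ref{test} shows that (ii) implies (iv). Voisin proved that (iv) implies (iii) \cite{Vo13} and that (iv) is equivalent to (v) \cite{Vo17}. Universal $CH_0$-triviality implies that all unramified classes are constant over every field extension \cite[Theorem 2.11]{Me08}, so (v) implies (vi). Finally (vi) implies (i), because a function field in two variables over $\C$ has cohomological dimension $2$.
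\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The monodromy group of the family of cubic threefolds is Zariski dense in the symplectic group \cite{Be86}. Hence $\End(J)=\Z$ and $\rho(J)=1$. By \cite[Theorem 1.3]{EGFS25}, the class of every curve on $J$ is an even multiple of $\gamma$. Proposition \ref{test} therefore gives a smooth projective surface $S_1$ and a morphism $f:S_1\to J$, birational onto its image, such that $z_f$ is not algebraic. By Lemma \ref{unram}(b), no odd multiple of $z_f$ is algebraic.

Let $S\subset J^r$ be as in the statement. The Lefschetz theorem gives $\Alb S=J^r$, so $\Hom(\Alb S,J)=\Z^r$. Let $g=(n_1,\dots,n_r):J^r\to J$ have an odd coordinate $n_i$. By Lemma \ref{unram}(b), all we have to prove is that $z_g$ is not algebraic on $X\times S$. The smooth complete intersections for which it is algebraic form a countable union of closed subsets of the parameter space. So we assume that it is algebraic for all of them, and derive a contradiction.

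Let $\Sigma$ be the surface $f(S_1)$, placed in the $i$-th factor of $J^r$. When the degrees are large enough, there is a tuple $t_1$ of $5r-2$ forms of these degrees which vanish on $\Sigma$ and have independent differentials on $J^r$ at a general point of $\Sigma$. Take a general line through $t_1$ in the space of tuples. By countability of Hilbert schemes, there is a smooth curve $R$, finite over this line, with the following property. Over a dense open subset of $R$, the product of $X$ with the family of surfaces carries a cycle $\mathcal Z$ whose class on each fibre is $z_g$.

Let $\mathcal V\subset J^r\times R$ be the open part of the family where the equations have independent differentials on $J^r$. It is smooth over $R$. Its fibre $\mathcal V_1$ at a point above $t_1$ contains a dense open subset $V$ of $S_1$. Extend $\mathcal Z$ to $X\times\mathcal V$ by taking closures, and let $\xi\in H\otimes H^1(\mathcal V)$ be the K\"unneth component of its class. The difference $\xi-z_g$ vanishes on the general fibre of $\mathcal V\to R$. This map is a submersion, so every loop in $\mathcal V_1$ can be moved into the nearby fibres. Hence $\xi-z_g$ vanishes on $\mathcal V_1$ too.

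Restrict the cycle to $X\times V$ and take its closure in $X\times S_1$. The map $H^1(S_1)\to H^1(V)$ is injective, so the resulting class has component $n_iz_f$ in $H\otimes H^1(S_1)$. By Lemma \ref{unram}(a), the class $n_iz_f$ is algebraic. This is the desired contradiction.
\end{proof}

\begin{rema}
The group $Z^4(X\times S)$ is not determined by $\Alb S$. For very general $X$, the universal line gives $Z^4(X\times F)=0$, although $\Alb F=J$. One can see where the proof of Proposition \ref{test} fails for $F$. The normal bundle of the universal line in $X\times F$ has first Chern class $K_F$. So its structure sheaf $u$ has $e_3(u)=-\frac12K_F\cdot e_1(u)$, which pushes forward to $\pm3z\gamma$. Thus \eqref{even} fails, and the right-hand side of \eqref{grr} is even.
\end{rema}

\begin{rema}
The hypothesis $\rho(J)=1$ is used only to describe Hodge classes, in Lemma \ref{hodge} and for the term $v_{22}$ in Proposition \ref{criterion}. We do not know whether the implication (ii) $\Rightarrow$ (iv) of Theorem \ref{thmB} holds without it.
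\end{rema}

\end{document}
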